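\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{property}{Property}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3 }#1}
\theoremstyle{named}
\newtheorem*{namedlemma}{Lemma}
\newtheorem*{namedtheorem}{Theorem}
\newtheoremstyle{author}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#1 }(#3)}
\theoremstyle{author}
\newtheorem*{authortheorem}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fpstar}{\mathbb{F}_p^*}
\newcommand{\eps}{\epsilon}
\newcommand{\Kl}{\mathrm{Kl}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A square-root error term for $A(A+A)$ for large sets}
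\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a large prime. We obtain three results on sets $A\subseteq\fpstar$ and their sets of inverses $A^*$.
\begin{enumerate}
\item The largest $A$ for which $A(A+A)$ misses a nonzero residue has size $p/8+p^{1/2+o(1)}$.
\item The largest sum-free $A$ with $A=A^*$ has size $p/9+p^{1/2+o(1)}$.
\item If $|A|/p^{2/3}\to\infty$, then $|A+A^*|\ge(1-o(1))\min(2\sqrt{|A|p},p)$.
\end{enumerate}
In (1) and (2) the second term was known to be $o(p)$. We place it between constant multiples of $\sqrt p(\log\log p)^2$ and $\sqrt p(\log p)^2$, and describe the extremal sets up to $O(\sqrt p)$ elements. Statement (3) proves a conjecture of Semchankau.
\end{abstract}

\maketitle

\section{Introduction}

Exact results in extremal graph theory are often proved in two stages. One shows first that a nearly extremal graph resembles a known example, and then that every remaining deviation costs more than it gains. The model for the first stage is the theorem of Erd\H{o}s and Simonovits \cite{Sim}.

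\begin{namedtheorem}[Stability]
A triangle-free graph with $n$ vertices and $n^2/4-o(n^2)$ edges can be made bipartite by deleting $o(n^2)$ edges.
\end{namedtheorem}

In abelian groups a standard tool for this stage is the removal lemma \cite[Theorem 1.5]{Green}. We need the following case.

\begin{authortheorem}[Green, 2005]
If $x_1+x_2+x_3=0$ has $o(p^2)$ solutions with $x_i\in X_i\subseteq\F_p$, then all of them can be destroyed by deleting $o(p)$ elements from each $X_i$.
\end{authortheorem}

Semchankau \cite{Sem} showed that solution-free sets can also be covered, up to $o(p)$ elements, by almost solution-free sets of small Wiener norm, which he called \emph{wrappers}. He deduced that $|A|\le p/8+o(p)$ whenever $A(A+A)$ misses some $t\ne0$. The constant $1/8$ is attained by the sets
\[
E_t(P):=\{x\in P\setminus\{0\}:\ t/x\notin P+P\},
\]
where $P$ is an arithmetic progression of size about $p/4$.

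Here we carry out the second stage for this problem, down to the scale $\sqrt p$.

\begin{namedlemma}[Main]
Fix $\alpha\in[1/4,1/2)$ and put $\beta:=1-2\alpha$. Let $A\subseteq\fpstar$ and $t\in\fpstar\setminus A(A+A)$. Suppose that $|A\,\triangle\,E_t(I)|=o(p)$ for an interval $I$ of size $\alpha p+o(p)$. Then there are intervals
\[
P=[u,v],\qquad Q=[2v-L_1,\ 2u+p+L_2],
\]
with $|P|=\alpha p+o(p)$ and $\Lambda:=|L_1|+|L_2|=o(p)$, such that:
\begin{enumerate}
\item $A\subseteq P\cap tQ^*$, the endpoints of $P$ lie in $A$, and those of $Q$ lie in $tA^*$.
\item Let $H:=(P\cap tQ^*)\setminus A$. Let $P_1,P_2$ consist of the last and the first $\Lambda+1$ elements of $P$, and $Q_1,Q_2$ of the first and the last $\Lambda+1$ elements of $Q$, respectively. If $\Lambda/\sqrt p\to\infty$, then for $i=1,2$
\[
\frac2\beta|H\cap P_i|+\frac1\alpha|H\cap tQ_i^*|\ge\Big(1+\frac{\beta^2}4\Big)\max(L_i,0)-o(\Lambda).
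\]
\end{enumerate}
\end{namedlemma}

{\it Remark.} The numbers $L_1,L_2$ measure how far $Q$ overlaps $P+P$ at its two ends. An overlap enlarges $P\cap tQ^*$, but it also creates holes $H$. The term $\beta^2/4$ will make the loss exceed the gain.

We return to three questions of \cite{Sem}. The Main Lemma is our tool for the first two.\\
{\it Question:} By how much can $|A|$ exceed $p/8$ if $A(A+A)$ misses a nonzero residue?\\
{\it Question:} By how much can $|A|$ exceed $p/9$ if $A$ is sum-free and $A=A^*$?\\
{\it Question:} For how sparse a set $A$ does the sharp lower bound on $|A+A^*|$ persist?

The first two have the answer $p^{1/2+o(1)}$. For the third we need to wrap sets whose density is a negative power of $p$. Below, $\|\cdot\|_\omega$ is the Wiener norm.

\begin{namedlemma}[Supplementary]
Let $A\subseteq\fpstar$ satisfy $|A|/p^{2/3}\to\infty$. Put $m:=\sqrt{|A|p}$ and $S:=A+A^*$, and suppose that $|S|\le2m$. For fixed $\eps\in(0,1)$ and large $p$ there are $w_1,w_2:\F_p\to[0,1]$ such that:
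\begin{enumerate}
\item $\sum_{x+y\notin S}w_1(x)w_2(y)\le\eps m^2$,
\item $\sum_{x\in A}(1-w_1(x))\le\eps|A|$ and $\sum_{y\in A^*}(1-w_2(y))\le\eps|A|$,
\item $\|w_i\|_\omega\ll_\eps1$ and $\sum_xw_i(x)\le3m$ for $i=1,2$.
\end{enumerate}
\end{namedlemma}

Section \ref{sec:notation} fixes notation, and Section \ref{sec:discussion} lists the properties of wrappers that we use. The theorems and their history are in Section \ref{sec:results}. After the auxiliary results of Section \ref{sec:aux}, Section \ref{sec:applications} derives the theorems from the two lemmas. Wrappers are constructed in Section \ref{sec:wrappers}, and the two lemmas are proved in Section \ref{sec:proofs}.

\section{Acknowledgements}

Several ideas below are borrowed. Combining wrappers with Weil's bound is due to Semchankau \cite{Sem}. The pseudorandomness of $P\cap Q^*$ inside $P$ was used by Semchankau and Shkredov \cite{SS} to control exceptional elements. In the sparse case we use the incidence construction of Elekes \cite{El}, the third energy argument of Schoen and Shkredov \cite{SchS} in the form given by Li and Roche-Newton \cite{LR}, and the Tomas--Stein argument as used by Green \cite{GreenP}. The incidence bound that we need is a variant of the recent theorem of Lewko \cite{Lew} and of Miao and Xie \cite{MX}.

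\section{Notation}\label{sec:notation}

Statements involving $o(\cdot)$ refer to a sequence of instances in which the prime $p$ tends to infinity. We write $y^+:=\max(y,0)$ and $e_p(x):=e^{2\pi ix/p}$.

A set $X\subseteq\F_p$ is identified with its characteristic function. We put $\overline X:=\F_p\setminus X$, $tX^*:=\{t/x:x\in X,\ x\ne0\}$ and $r_X(x):=|X\cap(X+x)|$. Note that $|X\cap tY^*|=|Y\cap tX^*|$ for $t\ne0$, and that $t\notin A(A+A)$ means $(A+A)\cap tA^*=\varnothing$. An \emph{interval} is the image in $\F_p$ of at most $p$ consecutive integers.

For functions on $\F_p$ we write $\sigma(f):=\sum_xf(x)$, $\|f\|_2^2:=\sigma(|f|^2)$ and
\[
(f*g)(x):=\sum_yf(y)g(x-y),\qquad \hat f(\xi):=\sum_xf(x)e_p(-\xi x),\qquad\|f\|_\omega:=\frac1p\sum_\xi|\hat f(\xi)|.
\]
We use freely the standard inequalities $\|fg\|_\omega\le\|f\|_\omega\|g\|_\omega$ and $\|f*g\|_\omega\le\|f\|_2\|g\|_2$, and the bound $\|P\|_\omega\ll\log p$ for an arithmetic progression $P$. By the first of these, if $\psi$ is entire then $\|\psi(f)\|_\omega$ is bounded in terms of $\psi$ and $\|f\|_\omega$.

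\section{Discussion on Wrappers}\label{sec:discussion}

The wrappers of \cite{Sem} are sets. Ours are nonnegative functions, which lets their Wiener norms stay bounded. The following properties are proved in Section \ref{sec:wrappers}. In them, $t,t',c$ are arbitrary nonzero residues. The first two are functional forms of results in \cite{Sem,SS}.

\begin{property}\label{pr:dense}
Let $0\notin A_1+A_2+A_3$ and let $k$ be a positive integer. There are $w_1,w_2,w_3:\F_p\to[0,1]$ with $\|w_i\|_\omega\le2^{k^3}$, $\sum_{x\in A_i}(1-w_i(x))\le p/k$ and $(w_1*w_2*w_3)(0)\le p^2/k$.
\end{property}

\begin{property}\label{pr:weil}
For all functions $f,g,h$ on $\F_p$,
\begin{align*}
\sum_{x\ne0}f(x)g(t/x)&=\frac{\sigma(f)\sigma(g)}p+O(\sqrt p\,\|f\|_\omega\|g\|_\omega),\\
\sum_{x\ne0,-c}f(x)g(t/x)h\Big(\frac{t'}{x+c}\Big)&=\frac{\sigma(f)\sigma(g)\sigma(h)}{p^2}+O(\sqrt p\,\|f\|_\omega\|g\|_\omega\|h\|_\omega).
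\end{align*}
\end{property}

In particular, for arithmetic progressions $P,Q$,
\begin{equation}\label{eq:box}
|P\cap tQ^*|=|P||Q|/p+O(\sqrt p\log^2p).
\end{equation}
The logarithms can be avoided if we accept a small relative error.

\begin{property}\label{pr:short}
Let $L/\sqrt p\to\infty$. Let $I,J,J'$ be intervals and $X,Y$ arbitrary sets, with $|I|,|X|,|Y|\ll L$. Then
\begin{enumerate}
\item[(a)] $|I\cap tJ^*|=|I||J|/p+o(L)$,
\item[(b)] $\#\{x\in I\cap tJ^*:x+c\in t'J'^*\}=|I||J||J'|/p^2+o(L)$,
\item[(c)] $\#\{(x,y)\in X\times Y:x+y\in tJ^*\}=|X||Y||J|/p+o(L^2)$.
\end{enumerate}
\end{property}

\section{Results}\label{sec:results}

\subsection{Covering $\fpstar$ by $A(A+A)$}

For $t\ne0$ let $M_t(p)$ be the largest size of a set $A\subseteq\F_p$ with $t\notin A(A+A)$. Bienvenu, Hennecart and Shkredov \cite{BHS} proved that $M_t(p)\le0.3051p+o(p)$ and gave examples of density $1/8$. The main term was then settled in \cite{Sem}.

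\begin{authortheorem}[Semchankau, 2020]
$M_t(p)\le p/8+o(p)$.
\end{authortheorem}

Wrappers and regularity lemmas have since been applied to a number of related problems \cite{CLM,SS,Shao,SoS}. To our knowledge, no power saving in the term $o(p)$ was known. We determine its exponent.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all large $p$ and all $t\in\fpstar$.
\begin{enumerate}
\item[(i)] We have
\[
\frac p8+c\sqrt p\,(\log\log p)^2\le M_t(p)\le\frac p8+C\sqrt p\,(\log p)^2.
\]
\item[(ii)] If $A\subseteq\fpstar$, $t\notin A(A+A)$ and $|A|\ge(1/8-c)p$, then for some arithmetic progression $P$
\[
|A|+\tfrac1{100}|A\setminus E_t(P)|\le|E_t(P)|+C\sqrt p.
\]
\end{enumerate}
\end{theorem}

{\it Remark.} By (ii), every extremal set differs from some $E_t(P)$ in $O(\sqrt p)$ elements, and
\begin{equation}\label{eq:formula}
M_t(p)=\max_P|E_t(P)|+O(\sqrt p).
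\end{equation}
By (i), this error is of smaller order than $M_t(p)-p/8$. We do not close the gap between $(\log\log p)^2$ and $(\log p)^2$. Formula \eqref{eq:formula} shows that it concerns only the error term in \eqref{eq:box}, where it is analogous to the gap between the Paley and P\'olya--Vinogradov bounds for character sums.

\subsection{Sum-free sets with $A=A^*$}

Let $M^*(p)$ be the largest size of a set $A\subseteq\fpstar$ with $(A+A)\cap A=\varnothing$ and $A=A^*$. The problem of finding it was posed in \cite{BHS}. Benjamin \cite{Ben} bounded the density away from $1/4$, and Semchankau \cite{Sem} proved that $M^*(p)=p/9+o(p)$. Soe and Souza \cite{SoS} recently extended this to all finite fields $\F_q$ and to other linear equations, with error $o(q)$. Put $P_0:=\{x:p/3<x<2p/3\}$.

\begin{theorem}\label{thm:sumfree}
There are absolute constants $c,C>0$ such that the following hold for all large $p$.
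\begin{enumerate}
\item[(i)] $p/9+c\sqrt p\,(\log\log p)^2\le M^*(p)\le p/9+C\sqrt p\,(\log p)^2$.
\item[(ii)] If $A=A^*$ is sum-free and $|A|\ge(1/9-c)p$, then for some $d\ne0$ the set $E:=dP_0\cap(dP_0)^*$ satisfies
$|A|+\frac1{400}|A\setminus E|\le|E|+C\sqrt p$.
\end{enumerate}
\end{theorem}

\subsection{The size of $A+A^*$}

If $A=P\cap P^*$ for a long interval $P$, then \eqref{eq:box} gives $|A+A^*|\le(2+o(1))\sqrt{|A|p}$. It was conjectured in \cite{Sem} that this example is extremal.

\begin{conjecture*}[Semchankau]
For some $\eps>0$, every $A\subseteq\fpstar$ with $|A|\gg p^{1-\eps}$ satisfies
\begin{equation}\label{eq:conj}
|A+A^*|\ge(1-o(1))\min(2\sqrt{|A|p},\,p).
\end{equation}
\end{conjecture*}

He proved \eqref{eq:conj} for $|A|\ge p(\log p)^{-1/2+o(1)}$. Generalizations and inverse theorems for $|A|\gg p$ are in \cite{SS}. For $|A|/p^{2/3}\to\infty$, Balog, Broughan and Shparlinski \cite{BBS} obtained the lower bound $(1-o(1))\sqrt{|A|p}$. We get the sharp constant throughout their range.

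\begin{theorem}\label{thm:conj}
Inequality \eqref{eq:conj} holds whenever $|A|/p^{2/3}\to\infty$. In particular, the Conjecture is true for every $\eps<1/3$.
\end{theorem}

\section{Auxiliary Lemmas}\label{sec:aux}

\subsection{Sumsets}

The first statement is Pollard's theorem \cite{Pol}, whose case $r=1$ is the Cauchy--Davenport inequality. The second is contained in \cite[Theorem 1.3]{CGG}.

\begin{proposition}\label{prop:pollard}
If $X,Y\subseteq\F_p$ and $1\le r\le\min(|X|,|Y|)$ is an integer, then $\sum_x\min(r,(X*Y)(x))\ge r\min(p,|X|+|Y|-r)$.
\end{proposition}

\begin{proposition}\label{prop:cgg}
If $X\subseteq\F_p$ and $|X+X|\le\min(2.1|X|-3,\,3p/4)$, then $X$ lies in an arithmetic progression of size at most $|X+X|-|X|+1$.
\end{proposition}

\subsection{Kloosterman sums}

Put $\Kl(a):=p^{-1/2}\sum_{x\ne0}e_p(x+a/x)$. By Weil's bound it lies in $[-2,2]$. Let $U_0(y):=1$, $U_1(y):=y$ and $U_2(y):=y^2-1$.

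\begin{proposition}\label{prop:katz}
Let $p$ be odd, let $h_1,\dots,h_r\in\fpstar$ be distinct, let $k_1,\dots,k_r\in\{0,1,2\}$ be not all zero, and let $\chi$ be a multiplicative character. Then
\[
\Big|\sum_{a\ne0}\chi(a)\prod_iU_{k_i}(\Kl(h_ia))\Big|\le\sqrt p\prod_i(k_i+1).
\]
\end{proposition}

\begin{proof}
This is standard, but we need the dependence on $r$. By Deligne and Katz \cite{Katz}, $-\Kl$ is the trace function of a lisse sheaf on $\mathbb G_m$ of rank $2$ and weight $0$, tame at $0$ and with slopes $1/2$ at $\infty$. Its pullbacks $\mathcal K_i$ under $a\mapsto h_ia$ have joint geometric and arithmetic monodromy group $\mathrm{SL}_2^r$; see \cite{FGKM,FKM}. Hence $\mathcal F:=\mathcal L_\chi\otimes\bigotimes_i\mathrm{Sym}^{k_i}\mathcal K_i$ is geometrically irreducible of rank $\prod(k_i+1)>1$, and only $H^1_c$ can be nonzero. The sheaf $\mathcal F$ is tame at $0$ and has slopes at most $1/2$ at $\infty$. So the Euler--Poincar\'e formula gives $\dim H^1_c\le\frac12\operatorname{rank}\mathcal F$. The trace formula and Deligne's theorem \cite{Del} finish the proof.
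\end{proof}

\begin{proposition}\label{prop:omega}
Let either $I=(0,p/4)$ and $J=(p/2,p)$, or $I=J=P_0$. For large $p$ and every $t\ne0$ there is $d\ne0$ with
\[
|dI\cap t(dJ)^*|-|I||J|/p\gg\sqrt p\,(\log\log p)^2.
\]
\end{proposition}

\begin{proof}
We have $|dI\cap t(dJ)^*|=|I\cap aJ^*|$ with $a=t/d^2$. Fourier inversion gives
\[
|I\cap aJ^*|=\frac{|I||J|}p+\sqrt p\,F(a)+O(1),\qquad F(a):=\sum_{h\ne0}c_h\Kl(ha),\qquad c_h:=\frac1{p^2}\sum_{\xi\eta=h}\hat I(\xi)\hat J(\eta).
\]
The $c_h$ are real, and $\sum|c_h|\ll\log^2p$.

Let $N:=\lfloor\frac14\log p\rfloor$, and let $1\le h\le N$ be coprime to $6$. Represent $\xi,\eta$ by integers in $(-p/2,p/2)$. Since $|\hat I(\xi)\hat J(\eta)|\le p^2/|\xi\eta|$, the divisor bound shows that the pairs with $\xi\eta=h+jp$, $j\ne0$, contribute at most $p^{-1+o(1)}$ to $c_h$. If $\xi\eta=h$ in the integers, then up to $O(N/p)$ the quantity $p^{-2}\hat I(\xi)\hat J(\eta)$ equals
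\[
\frac{1-e^{-\pi i\xi/2}}{2\pi^2h}\qquad\text{or}\qquad\frac{\sin(2\pi\xi/3)\sin(2\pi\eta/3)}{\pi^2h}=\Big(\frac h3\Big)\frac3{4\pi^2h}
\]
in the two cases. Pairing $(\xi,\eta)$ with $(-\xi,-\eta)$, we get $|c_h|\gg\tau(h)/h$, where $\tau$ is the divisor function. Therefore $\sum_{h=1}^N|c_h|\gg\log^2N$.

Let $\chi$ be the Legendre symbol and $\theta_h=\pm1$ the sign of $c_h$. Consider the Riesz product
\[
R(a):=(1+\chi(ta))\prod_{h=1}^N\Big(1+\frac{\theta_h}2\Kl(ha)\Big).
\]
On $\fpstar$ it is nonnegative and supported on the residues $t/d^2$. Expand it, use $y^2=1+U_2(y)$, and apply Proposition \ref{prop:katz} together with $\sum_a\chi(a)=0$. Since $2^N\le p^{1/4}$, we obtain, uniformly in $1\le h<p$,
\[
\frac1p\sum_{a\ne0}R(a)=1+O(p^{-1/4}),\qquad\frac1p\sum_{a\ne0}R(a)\Kl(ha)=\frac{\theta_h}2\mathbf 1_{h\le N}+O(p^{-1/4}).
\]
So the mean of $F$ with weight $R$ is $\frac12\sum_{h\le N}|c_h|+o(1)\gg(\log\log p)^2$.
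\end{proof}

\subsection{Incidences with hyperbolas}

The Szemer\'edi--Trotter bound for lines over $\F_p$ was proved in \cite{Lew,MX}; see \cite{PC} for point-curve incidences over arbitrary fields. For Theorem \ref{thm:conj} we need a version for translates of a hyperbola. We claim no novelty for it, and give a proof by the polynomial method in order to have the precise range. For $Z\subseteq\F_p^2$ and $q=(x_0,y_0)\in\F_p^2$ put
\[
k_Z(q):=\#\{(a,b)\in Z:(x_0-a)(y_0-b)=1\}.
\]

\begin{proposition}\label{prop:st}
If $|Z|\le N$ and $\max(2,10N/p)\le k\le\sqrt N$, then $\#\{q:k_Z(q)\ge k\}\ll N^2/k^3$.
\end{proposition}

\begin{proof}
Put $D:=\lceil8N/k\rceil$, so that $D\le9N/k<p$.

\emph{Step 1: removing rich curves.} As long as a polynomial over $\F_p$ of some degree $e\ge1$ vanishes at more than $eD$ remaining points of $Z$, delete these points. Let $Z_0$ be what is left. The product $\Phi$ of the polynomials used has degree at most $N/D\le k/8$. Discard the at most $k$ points $q$ whose irreducible conic $(x_0-a)(y_0-b)=1$ is a component of $\Phi=0$. For every other $q$, B\'ezout's theorem gives $k_{Z_0}(q)\ge k_Z(q)-k/4$.

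\emph{Step 2: interpolation.} Let $\mathbb K:=\F_p(x)$. Lift $z=(a,b)$ to $(a,y_z)\in\mathbb K^2$, where $y_z:=b+1/(x-a)$. The $y_z$ are distinct. We claim that, for every $d\ge0$, a nonzero $G\in\mathbb K[U,V]$ of bidegree at most $(d,D)$ vanishes at no more than $5(d+1)D$ lifted points of $Z_0$.

It suffices to prove the bound $2(d'+1)D'+3d'D$ for irreducible $G$ of bidegree $(d',D')$ with $D'\le D$, and to sum over the factors. Let $\partial:=(x-U)^2\partial_x-\partial_V$. Then
\[
(\partial G)(a,y_z)=(x-a)^2\frac{d}{dx}\big(G(a,y_z)\big),
\]
so $\partial G$ vanishes at each lifted point where $G$ does. If $G\nmid\partial G$, then B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$ gives at most $d'D'+(d'+2)D'$ such points.

Otherwise $\partial G=hG$ with $h\in\mathbb K[U]$. Writing $G=\sum_jg_j(U)V^j$, we get
\[
(j+1)g_{j+1}=(x-U)^2\partial_xg_j-hg_j .
\]
The operator $\partial_x$ lowers the order of vanishing at $U=x$ by at most one. Hence the case $j=D'$ shows that $x-U$ divides $h$. As $D'<p$, induction on $j$ now gives $(x-U)^j\mid g_j$, and so $D'\le d'$. Thus $(x-U)^{D'}G(U,V+1/(x-U))$ is a nonzero polynomial of total degree at most $3d'$ in $U,V$. It vanishes at each $(a,b)$ whose lift is a zero of $G$. Clearing denominators and taking a nonzero coefficient of a power of $x$, we get such a polynomial over $\F_p$. By Step 1 it has at most $3d'D$ zeros in $Z_0$. The claim follows.

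\emph{Step 3: partition.} Call $Y\subseteq Z_0$ a \emph{$d$-block} if some $|Y|$ monomials $U^iV^j$, with $i\le d$ and $j\le D$, have a nonsingular evaluation matrix on the lift of $Y$. Suppose that $r>5(D+1)$ points of $Z_0$ remain, and take the largest $d$ with $5(d+1)(D+1)<r$. By Step 2 they contain a $d$-block of size $(d+1)(D+1)\ge r/10$. Remove it and repeat. By Vandermonde's determinant, the final remainder splits into at most five $0$-blocks, all but one of size $D+1$. We have partitioned $Z_0$ into $d_\nu$-blocks $Y_\nu$ with
\[
\sum_\nu(d_\nu+1)\le k/8+1,\qquad\sum_\nu|Y_\nu|^{1/2}\ll N^{1/2}.
\]

\emph{Step 4: counting zeros.} We show that every $d$-block $Y$ satisfies
\begin{equation}\label{eq:block}
\sum_q\big((k_Y(q)-d-1)^+\big)^2\le4|Y|D.
\end{equation}
The determinant of its matrix $(a^iy_z^j)$, multiplied by $\prod_{z\in Y}(x-a)^D$, is a nonzero polynomial $\Delta(x)$ of degree at most $|Y|D$. Fix $q=(x_0,y_0)$ and consider the rows $z$ counted by $k_Y(q)$. With $u_z:=x_0-a\ne0$ we have
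\[
y_z=y_0+\sum_{l\ge1}(x_0-x)^lu_z^{-l-1}.
\]
So the coefficient of $(x-x_0)^l$ in $a^iy_z^j$ is a linear combination of the powers $u_z^e$, $-2l\le e\le d$, with coefficients independent of $z$. The $\F_p$-combinations of these rows that annihilate all these powers are therefore divisible by $(x-x_0)^{l+1}$. They form a space of dimension at least $k_Y(q)-d-1-2l$, and these spaces decrease with $l$. Passing to a basis adapted to them, we extract from the rows a power of $x-x_0$ with exponent at least
\[
\sum_{l\ge0}(k_Y(q)-d-1-2l)^+\ge\tfrac14\big((k_Y(q)-d-1)^+\big)^2.
\]
Different points $q$ with the same $x_0$ use disjoint sets of rows. The rows with $a=x_0$ are regular at $x_0$ after multiplication by $(x-a)^D$. Counting the zeros of $\Delta$ gives \eqref{eq:block}.

Finally, if $k_Z(q)\ge k$ and $q$ was not discarded, then $\sum_\nu(k_{Y_\nu}(q)-d_\nu-1)^+\ge k/8$. By \eqref{eq:block} and the triangle inequality, this sum has $\ell^2$-norm $O(\sqrt{ND})$ as a function of $q$. So there are $O(ND/k^2+k)=O(N^2/k^3)$ points $q$ in all.
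\end{proof}

\section{Main and Supplementary Lemma Applications}\label{sec:applications}

\subsection{Approximate structure}

We first verify the hypothesis of the Main Lemma, by adding an inverse theorem to the argument of \cite{Sem}.

\begin{proposition}\label{prop:rough}
Let $A\subseteq\fpstar$ and $t\in\fpstar\setminus A(A+A)$. Suppose that either
\[
\text{(a) }\ |A|\ge p/8-o(p),\ \ \alpha:=1/4,\qquad\text{or}\qquad\text{(b) }\ A=tA^*,\ \ |A|\ge p/9-o(p),\ \ \alpha:=1/3.
\]
Then $|A\,\triangle\,E_t(I)|=o(p)$ for an arithmetic progression $I$ of size $\alpha p+o(p)$.
\end{proposition}

\begin{proof}
Let $B:=tA^*$. Apply Property \ref{pr:dense} to $A,A,-B$, with $k\to\infty$ so slowly that $2^{k^3}=p^{o(1)}$. Put $f:=w_1w_2$ and $g(x):=w_3(-x)$. In case (b), replace both $f$ and $g$ by their product. In either case, $1-f$ sums to $o(p)$ over $A$, $1-g$ sums to $o(p)$ over $B$, and $\sum_{x,y}f(x)f(y)g(x+y)\le p^2/k$.

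The sets $X:=\{f\ge k^{-1/4}\}$ and $Y:=\{g\ge k^{-1/4}\}$ thus have $o(p^2)$ solutions to $x+x'=y$. By Green's theorem we may delete $o(p)$ elements so that $(X+X)\cap Y=\varnothing$, keeping $X=Y$ in case (b). We have $|A\setminus X|+|B\setminus Y|=o(p)$, and by Property \ref{pr:weil}
\[
|A|-o(p)\le\sum_{x\ne0}f(x)g(t/x)=\frac{\sigma(f)\sigma(g)}p+o(p)\le\frac{|X||Y|}p+o(p).
\]
The Cauchy--Davenport inequality gives $2|X|-1+|Y|\le|X+X|+|Y|\le p$. Together these force $|X|=\alpha p+o(p)$ and $|X+X|=2\alpha p+o(p)$.

By Proposition \ref{prop:cgg}, $X$ lies in a progression $I$ of size $\alpha p+o(p)$. Then $X+X$ fills all but $o(p)$ elements of $I+I$, so $|B\cap(I+I)|=o(p)$. Hence $|A\setminus E_t(I)|=o(p)$. Also $|E_t(I)|=\alpha(1-2\alpha)p+o(p)\le|A|+o(p)$ by \eqref{eq:box}.
\end{proof}

If $I$ has difference $d$, we replace $(A,I,t)$ by $(A/d,I/d,t/d^2)$. Then $I$ is an interval and the Main Lemma applies. In its notation, put $h_i:=|H\cap P_i|$ and $h_i':=|H\cap tQ_i^*|$. If $\Lambda/\sqrt p\to\infty$, then $|P_i\cap tQ_j^*|=o(\Lambda)$ by Property \ref{pr:short}(a), because $\Lambda=o(p)$. In that case
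\begin{equation}\label{eq:holes}
|H|\ge h_1+h_2+h_1'+h_2'-o(\Lambda).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Suppose that (ii) is false. Take a sequence of counterexamples with $c\to0$ and $C,p\to\infty$, and apply the Main Lemma as above, with $\alpha=1/4$ and $\beta=1/2$. Put
\[
E:=E_t(P)=P\cap t[2v+1,\,2u+p-1]^*.
\]
By point (1), $|A\setminus E|\le\Lambda+2$. Since $|A|\le|E|+|A\setminus E|$, the failure of (ii) forces $\Lambda/\sqrt p\to\infty$.

Property \ref{pr:short}(a), applied at the two ends of $Q$, gives
\[
|P\cap tQ^*|=|Q\cap tP^*|=|E|+\tfrac14(L_1+L_2)+o(\Lambda).
\]
Point (2) reads $4(h_i+h_i')\ge\frac{17}{16}L_i^+-o(\Lambda)$. By \eqref{eq:holes},
\[
|A|\le|E|+\tfrac14(L_1+L_2)-\tfrac{17}{64}(L_1^++L_2^+)+o(\Lambda)\le|E|-\tfrac1{64}\Lambda+o(\Lambda).
\]
So $|A|+\frac1{100}|A\setminus E|\le|E|$ for large $p$, a contradiction. This proves (ii).

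For a nonempty progression $P$, the set $\overline{P+P}$ is a progression of size $(p+1-2|P|)^+$. Hence \eqref{eq:box} gives $|E_t(P)|\le p/8+O(\sqrt p\log^2p)$. Deleting $0$ from $A$ costs at most one element, so (ii) implies the upper bound in (i).

For the lower bound take $A:=dI\cap t(dJ)^*$ from the first case of Proposition \ref{prop:omega}. As $I+I$ is disjoint from $J$, we have $t\notin A(A+A)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sumfree}}

\begin{proof}
Again take a sequence of counterexamples to (ii), with $c\to0$ and $C,p\to\infty$. After dilation $A=tA^*$, where $t=d^{-2}$, and the Main Lemma applies with $\alpha=\beta=1/3$. We compare $A$ with $E:=P_0\cap tP_0^*$.

The intervals $P$ and $Q$ are shorter than $p/2$, contain $A$, and have their endpoints in $A$. So they coincide in $\F_p$. Shifting $u,v$ by a multiple of $p$, we may assume that $v=2u+L_2$ and $u+p=2v-L_1$, that is,
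\[
u=\frac{p+L_1-2L_2}3,\qquad v=\frac{2p+2L_1-L_2}3 .
\]
Thus $|P\,\triangle\,P_0|\le\Lambda+O(1)$ and $|A\setminus E|\le2\Lambda+O(1)$. As before, $\Lambda/\sqrt p\to\infty$. Replace the two copies of $P$ in $P\cap tP^*$ by $P_0$, one at a time. Property \ref{pr:short}(a) gives
\[
|P\cap tP^*|=|E|+\tfrac23(|P|-|P_0|)+o(\Lambda)=|E|+\tfrac29(L_1+L_2)+o(\Lambda).
\]
Here $H=tH^*$, $Q_1=P_2$ and $Q_2=P_1$, so $h_1'=h_2$ and $h_2'=h_1$. Adding the two inequalities of point (2), we get $9(h_1+h_2)\ge\frac{37}{36}(L_1^++L_2^+)-o(\Lambda)$. By \eqref{eq:holes},
\[
|A|\le|E|+\tfrac29(L_1+L_2)-\tfrac{37}{162}(L_1^++L_2^+)+o(\Lambda)\le|E|-\tfrac1{162}\Lambda+o(\Lambda).
\]
Since $2/400<1/162$, this is a contradiction. Part (i) follows from (ii), \eqref{eq:box} and the second case of Proposition \ref{prop:omega}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conj}}

\begin{proof}
We may assume that $|S|\le2m$. Apply the Supplementary Lemma with a fixed $\eps<1/100$. By Property \ref{pr:weil},
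\[
(1-2\eps)|A|\le\sum_{x\ne0}w_1(x)w_2(1/x)=\sigma(w_1)\sigma(w_2)/p+O_\eps(\sqrt p).
\]
So $\sigma(w_1)\sigma(w_2)\ge(1-3\eps)m^2$. It follows that $\sigma(w_i)\ge m/4$ and $\sigma(w_1)+\sigma(w_2)\ge(2-6\eps)m$.

The sum in point (1) is linear in each $w_i$, with nonnegative coefficients. It does not increase if we replace $w_i$ by the set of the $\lfloor\sigma(w_i)\rfloor$ points with the smallest coefficients. Doing this for $i=1$ and then for $i=2$, we get sets $X_1,X_2$ with at most $\eps m^2$ pairs summing outside $S$. Proposition \ref{prop:pollard} with $r:=\lceil\sqrt\eps\,m\rceil$ gives
\[
r\min(p,|X_1|+|X_2|-r)\le r|S|+\eps m^2.
\]
Hence $|S|\ge\min(p,2m)-O(\sqrt\eps\,m)$. Since $m\le p$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Wrappers}\label{sec:wrappers}

\subsection{Properties}

\begin{proof}[Proof of Property \ref{pr:dense}]
Let $u_1,u_2,u_3:\F_p\to[0,1]$ satisfy $(u_1*u_2*u_3)(0)\le\eta p^2$. The function $h(x):=(u_2*u_3)(-x)/p$ takes values in $[0,1]$, and $\|h\|_\omega\le1$. For $w:=(1-h)^l$ we have $\|w\|_\omega\le2^l$ and
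\[
\sigma(u_1(1-w))\le l\,\sigma(u_1h)\le l\eta p,\qquad(w*u_2*u_3)(0)=p\,\sigma(h(1-h)^l)\le p^2/l.
\]
Use this to replace $A_1,A_2,A_3$ in turn, with $(\eta,l)=(0,k^3)$, $(k^{-3},k^2)$ and $(k^{-2},k)$.
\end{proof}

\begin{proof}[Proof of Property \ref{pr:weil}]
Expand each function in characters. The zero frequencies give the main term. All other terms are covered by Weil's bound \cite{Weil,MM}:
\[
\sum_{x\ne0,-c}e_p\Big(\xi x+\frac\eta x+\frac\zeta{x+c}\Big)=O(\sqrt p)\qquad\text{for }(\xi,\eta,\zeta)\ne(0,0,0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Property \ref{pr:short}]
Fix $\eps\in(0,1)$. Given an interval $J$, let $M:=[0,\lfloor\eps|J|\rfloor]$ and $J_+:=J-M$, and let $J_-$ be $J$ without its last $|M|-1$ elements. The functions $f_\pm:=(J_\pm*M)/|M|$ satisfy
\[
0\le f_-\le J\le f_+,\qquad\big|\sigma(f_\pm)-|J|\big|\le\eps|J|,\qquad\|f_\pm\|_\omega\le\sqrt{2/\eps}.
\]
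Bound each interval from both sides in this way and apply Property \ref{pr:weil}. This gives (a) and (b) with error $O(\eps L+\eps^{-3/2}\sqrt p)$. For (c) take $f:=X*Y$. Since $\|f\|_\omega\ll L$, the error is $O(\eps L^2+\eps^{-1/2}L\sqrt p)$. Now let $\eps\to0$ slowly.
\end{proof}

\subsection{Wrapping sparse sets}

Let $A,S,m$ be as in the Supplementary Lemma, and put $n:=|A|$. Thus $m^2=np$, $n\le m$ and $p^2/n^3\to0$. We first construct wrappers whose mass is correct up to a constant factor.

\begin{namedtheorem}[Wrapper]
For every $\eps\in(0,1/2]$ there are $X\subseteq A$, with $|A\setminus X|\le\eps n$, and functions $v_1\ge X$, $v_2\ge X^*$ with $\|v_i\|_\omega\ll_\eps1$ and $\sigma(v_i)\ll_\eps m$.
\end{namedtheorem}

\begin{proof}
Put $\tau_0:=n^2/m=nm/p$ and $T:=n^6/m^2$. For large $p$ we have $\tau_0\ge\sqrt p$ and $T\ge nm^2$.

\emph{Step 1: the third energy.} Let $Z:=(-A)\times(-S)$ and $c\in A$. If $a$ and $a+x$ lie in $A$, then $z:=c+1/(a+x)$ lies in $S$, and $(x+a)(z-c)=1$. So $k_Z(x,-c)\ge r_A(x)$ for every $c\in A$. Proposition \ref{prop:st} with $N:=2nm$ gives
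\[
\#\{x:r_A(x)\ge\tau\}\ll nm^2/\tau^3\qquad\text{for }\tau\ge20\tau_0,
\]
the set being empty for $\tau>n$. By symmetry the same holds for $A^*$. Let $Y$ be a subset of $A$ or of $A^*$ with $r_Y(x)\le M\tau_0$ for all $x\ne0$, where $M\ge2$. Dyadic summation gives
\begin{equation}\label{eq:E3}
\sigma(r_Y^3)\ll n^3+\tau_0^2n^2+nm^2\log M\ll T\log M.
\end{equation}

\emph{Step 2: small energy gives wrappers.} For $K\ge2$, call $X\subseteq A$ \emph{$K$-good} if $|X|\ge n/2$ and both $\sigma(r_X^3)$ and $\sigma(r_{X^*}^3)$ are at most $KT$. We claim that a $K$-good $X$ has a subset $X'$, with $|X\setminus X'|\le2n/K$, for which there are functions
\begin{equation}\label{eq:v}
v_1\ge X',\qquad v_2\ge X'^*,\qquad\|v_i\|_\omega\ll K^{17},\qquad\sigma(v_i)\ll K^{17}m.
\end{equation}

Let $Y\subseteq X^*$ with $|Y|\ge n/K$. Since $X+Y\subseteq S$, the Cauchy--Schwarz and H\"older inequalities give
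\[
K^{-2}n^4/m\ll\sigma(r_Xr_Y)\le(KT)^{1/3}\sigma(r_Y^{3/2})^{2/3}.
\]
So $\sigma(r_Y^{3/2})^2\gg K^{-7}n^6/m$. The function $F(z,z'):=|X\cap(z-Y)\cap(z'-Y)|$ is supported on $S\times S$, and
\[
\sum_{z,z'}F(z,z')^2=\sigma(r_Xr_Y^2)\le KT,\qquad\sum_{z,z'}F(z,z')\,r_Y(z-z')^{1/2}=|X|\,\sigma(r_Y^{3/2}).
\]
By Cauchy--Schwarz, $\sum_{z,z'\in S}r_Y(z-z')\gg K^{-8}n^2m$. Now put
\[
f(x):=\frac1{|Y|}\sum_{y\in Y}S(x+y),\qquad g(y):=\frac1{|S|}\sum_xf(x)S(x+y).
\]
Both functions take values in $[0,1]$ and have sum $|S|$, and $\|g\|_\omega\le1$. The mean of $g$ on $Y$ is
\[
\frac{\|f\|_2^2}{|S|}=\frac1{|S||Y|^2}\sum_{z,z'\in S}r_Y(z-z')\gg K^{-8}.
\]
Hence $g\gg K^{-8}$ on $\gg K^{-9}n$ points of $Y$.

Start from $Y=X^*$, remove these points, and repeat until fewer than $n/K$ points remain. This takes $O(K^9)$ steps. Let $v_2$ be the sum of the functions $g$ obtained, multiplied by a suitable $O(K^8)$. Then $v_2\ge1$ on all the removed points. Exchanging $X$ and $X^*$ gives $v_1$, and the claim follows.

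\emph{Step 3: wrappers reduce the energy.} By \eqref{eq:v} and Property \ref{pr:weil}, for $x\ne0$,
\[
r_{X'}(x)\le\sum_{y\ne0,x}v_1(y)\,v_2(1/y)\,v_2\Big(\frac1{y-x}\Big)\ll K^{51}\Big(\frac{m^3}{p^2}+\sqrt p\Big)\ll K^{51}\tau_0 .
\]
The same holds for $X'^*$. By \eqref{eq:E3}, both $\sigma(r_{X'}^3)$ and $\sigma(r_{X'^*}^3)$ are $O(T\log K)$. So there is an absolute $K_0$ such that $X'$ is $K/2$-good, provided $K\ge K_0$ and $|X'|\ge n/2$.

Let $K_1:=\max(K_0,4/\eps)$. The set $A$ is $2^jK_1$-good for some $j\ge0$. Apply Steps 2 and 3 with $K=2^jK_1,2^{j-1}K_1,\dots,K_1$. In total we delete at most $4n/K_1\le\eps n$ elements, so the size never drops below $n/2$. The last application of \eqref{eq:v} proves the theorem.
\end{proof}

\section{Proof of Main and Supplementary Lemmas}\label{sec:proofs}

\subsection{Proof of the Supplementary Lemma}

\begin{proof}
Take $X,v_1,v_2$ from the Wrapper Theorem with $\eps/2$ in place of $\eps$, and put $Y:=X^*$. Implied constants in this proof may depend on $\eps$, and $p$ is large in terms of all fixed parameters.

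\emph{Step 1: a restriction estimate.} Let $|\phi|\le X$ pointwise, and let $\Gamma:=\{\xi:|\hat\phi(\xi)|\ge\delta n\}$. Choose $|\theta_\xi|=1$ with $\theta_\xi\hat\phi(\xi)\ge0$, and put $F(x):=\sum_{\xi\in\Gamma}\theta_\xi e_p(-\xi x)$. The function $|F|^2$ has sum $p|\Gamma|$ and Wiener norm at most $|\Gamma|^2$. By Cauchy--Schwarz and Property \ref{pr:weil},
\[
(\delta n|\Gamma|)^2\le|\sigma(\phi F)|^2\le n\sum_{x\ne0}|F(x)|^2v_2(1/x)\ll n\big(m|\Gamma|+\sqrt p\,|\Gamma|^2\big).
\]
Hence $|\Gamma|\ll m/(\delta^2n)$ for all $\delta\ge\delta_0$, where $\delta_0^2$ is a large constant multiple of $\sqrt p/n$. By Parseval's identity, the frequencies with $|\hat\phi|<\delta_0n$ contribute at most $\delta_0^2n^3p$ to $\sum|\hat\phi|^4$. This is $o(mn^3)$, since $p^2/n^3\to0$. Summing dyadically over the other frequencies, we get, for each fixed $\delta\in(0,2]$,
\begin{equation}\label{eq:restr}
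\sum_{\xi:\,|\hat\phi(\xi)|<\delta n}|\hat\phi(\xi)|^4\ll\delta^2mn^3 .
\end{equation}
For $\delta=2$ the sum runs over all frequencies. The same estimates hold if $|\phi|\le Y$.

\emph{Step 2: the first wrapper.} Let $f(x):=|Y|^{-1}\sum_{y\in Y}S(x+y)$. Then $0\le f\le1$, $f=1$ on $X$, $\sigma(f)=|S|$ and $|\hat f|=|\hat S||\hat Y|/|Y|$. Write $f=f_1+f_2$, where $f_1$ collects the frequencies with $|\hat Y|\ge\delta n$. Both parts are real, and
\[
\|f_1\|_\omega\ll\frac m{\delta^2n}\cdot\frac{|S|}p\ll\delta^{-2},\qquad\|f_2\|_2\ll\delta\sqrt m .
\]
Let $\phi$ be the sign of $f_2$ on $X$ and zero elsewhere. By H\"older's inequality and \eqref{eq:restr},
\[
\sum_{x\in X}|f_2(x)|\ll\frac1{pn}\sum_{|\hat Y|<\delta n}|\hat S||\hat\phi||\hat Y|\ll\frac{(pm)^{1/2}(mn^3)^{1/4}(\delta^2mn^3)^{1/4}}{pn}=\delta^{1/2}n .
\]

Fix $\eta\in(0,1/4)$. The entire function $\psi(y):=(y^2e^{1-y^2})^k$ maps $\R$ to $[0,1]$. It satisfies $\psi(1)=1$ and $|\psi'(y)|\ll_k\min(1,|y|)$ on $\R$. Choose the integer $k=k(\eta)$ so that $(1-y)\psi(y)\le\eta y$ on $[0,1]$, and put $w_1:=\psi(f_1)$. Then $\|w_1\|_\omega\ll_{k,\delta}1$, and
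\[
\sum_{x\in X}(1-w_1(x))\ll_k\delta^{1/2}n,\qquad\sigma(|w_1-\psi(f)|)\ll_k\|f_2\|_2(\|f\|_2+\|f_1\|_2)\ll\delta m .
\]
Taking $\delta$ small in terms of $\eps$ and $\eta$, we obtain
\begin{equation}\label{eq:w1}
\sum_{x\in X}(1-w_1(x))\le\eta n,\qquad\sigma(w_1(1-f))\le3\eta m .
\end{equation}
In particular $\sigma(w_1)\le\sigma(f)+3\eta m\le3m$. Moreover,
\[
n/4\le\sum_{x\ne0}w_1(x)v_2(1/x)\ll\sigma(w_1)m/p+O_\eta(\sqrt p).
\]
So $\sigma(w_1)\gg m$ for large $p$, with a constant independent of $\eta$.

\emph{Step 3: the second wrapper.} Let $g(y):=\sigma(w_1)^{-1}\sum_xw_1(x)S(x+y)$. Then $0\le g\le1$, $\sigma(g)=|S|$ and $\|g\|_\omega\le(|S|/\sigma(w_1))^{1/2}\ll1$. Put $l:=\lceil6/\eps\rceil$ and $w_2:=g^{l+1}$. We have $\sigma(w_2)\le2m$, $\|w_2\|_\omega\ll1$ and
\[
\sum_{x+y\notin S}w_1(x)w_2(y)=\sigma(w_1)\,\sigma(g^{l+1}(1-g))\le3m\,\sigma(g)/l\le\eps m^2 .
\]
Finally, by \eqref{eq:w1},
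\[
\sum_{y\in Y}(1-w_2(y))\le(l+1)\sum_{y\in Y}(1-g(y))=(l+1)|Y|\,\frac{\sigma(w_1(1-f))}{\sigma(w_1)}\ll\eta n .
\]
Since $|A\setminus X|\le\eps n/2$, a small enough $\eta=\eta(\eps)$ gives point (2) as well.
\end{proof}

\subsection{Proof of the Main Lemma}

\begin{proof}
Put $B:=tA^*$ and $J:=\overline{I+I}$. Then $(A+A)\cap B=\varnothing$, and $J$ is an interval of size $\beta p+o(p)$. Up to $o(p)$ elements, $A$ equals $I\cap tJ^*$ and $B$ equals $J\cap tI^*$.

\emph{Point (1).} Let $a\in A$. The set $I\cap(J-a)$ is a union of at most two intervals. By Property \ref{pr:short}(b) with $L=p$, it contains $\alpha\beta|I\cap(J-a)|+o(p)$ elements $x$ with $x\in tJ^*$ and $x+a\in tI^*$. All but $o(p)$ of them satisfy $x\in A$ and $x+a\in B$, which no $x$ can do. Hence
\[
\min(\operatorname{dist}(a,I),|I|,|J|)=|I\cap(J-a)|=o(p),
\]
uniformly in $a$. So $A$ lies within distance $o(p)$ of $I$.

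Similarly, for $b\in B$, count the $x\in I\cap(b-I)$ with $x,b-x\in tJ^*$. As $x$ and $b-x$ cannot both lie in $A$, we get $\operatorname{dist}(b,J)=|I\cap(b-I)|=o(p)$.

Let $P$ and $Q$ be the convex hulls of $A$ and $B$ inside these neighbourhoods of $I$ and $J$. By Property \ref{pr:short}(a), $A$ meets every subinterval of $I$ of length $\gg p$, and likewise for $B$ and $J$. So the endpoints of $P,Q$ are within $o(p)$ of those of $I,J$. Thus $P,Q$ have the stated form and satisfy (1).

\emph{Point (2).} Replacing $A$ by $-A$ exchanges the two indices, so let $i=1$ and $L:=L_1$. The statement is trivial if $L^+=o(\Lambda)$. Passing to a subsequence, we may therefore assume that $L>0$ and $L/\sqrt p\to\infty$.

Put $R:=tQ^*\supseteq A$ and $R':=tP^*\supseteq B$. Property \ref{pr:short} applies to these sets, with densities $\beta+o(1)$ and $\alpha+o(1)$. We have $H=(P\cap R)\setminus A$ and $H':=tH^*=(Q\cap R')\setminus B$.

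Fix $\eps>0$. We write $\gtrsim$ for an inequality that holds, for large $p$, up to an error $O(\eps L)$. Let $\lambda$ be the least integer in $[0,L]$ with $|A\cap[v-\lambda,v]|\ge\eps L$, or $\lambda:=L$ if there is none. Define
\[
\mu:=\frac{|H\cap[v-L,v]|}\beta,\qquad\nu:=\frac{|H\cap[v-L,v-\lambda)|}\beta,\qquad\mu':=\frac{|H'\cap[2v-L,2v]|}\alpha .
\]
It suffices to show that $2\mu+\mu'\gtrsim(1+\beta^2/4)L$. We derive four inequalities.

First, $[v-\lambda,v]$ contains $\beta\lambda+o(L)$ elements of $R$, and at most $\eps L+1$ of them lie in $A$. So
\begin{equation}\label{eq:i1}
\mu\gtrsim\lambda+\nu .
\end{equation}

Second, we claim that
\begin{equation}\label{eq:i2}
\mu+\mu'\gtrsim L-\lambda .
\end{equation}
This is trivial if $\lambda=L$. Otherwise $A_1:=A\cap[v-\lambda,v]$ has at least $\eps L$ elements. The set $B_1:=B\cap[2v-L,2v-\lambda]$ satisfies $|B_1|\gtrsim\alpha(L-\lambda-\mu')$. Suppose that $(a,b)\in A_1\times B_1$ and $b-a\in R$. Then $x:=b-a$ lies in $[v-L,v]$ but not in $A$, so $x\in H$. Also $a+x=b\in R'$. Therefore
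\[
\#\{(a,b)\in A_1\times B_1:b-a\in R\}\le\#\{(a,x)\in A_1\times(H\cap[v-L,v]):a+x\in R'\}.
\]
By Property \ref{pr:short}(c), this says that $\beta|A_1||B_1|\le\alpha\beta\mu|A_1|+o(L^2)$. Hence $|B_1|\le\alpha\mu+o(L)$, and \eqref{eq:i2} follows.

Third, we use the endpoint $b:=2v-L\in B$, which is nonzero in $\F_p$. The interval $(v-L+\lambda,v-\lambda)$ is invariant under $x\mapsto b-x$. By Property \ref{pr:short}(b) it contains $\beta^2(L-2\lambda)^++o(L)$ elements $x$ with $x,b-x\in R$. For each of them, $x$ or $b-x$ lies in $H$. So
\begin{equation}\label{eq:i3}
\nu\gtrsim\tfrac\beta2(L-2\lambda).
\end{equation}

Fourth, we use the endpoint $v\in A$, which is also nonzero. By Property \ref{pr:short}(b) there are $\alpha\beta(L-\lambda)+o(L)$ elements $x\in[v-L,v-\lambda)$ with $x\in R$ and $x+v\in R'$. For each of them, $x\in H$ or $x+v\in H'$. So $\beta\nu+\alpha\mu'\gtrsim\alpha\beta(L-\lambda)$. Since $\beta\le2\alpha$,
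\begin{equation}\label{eq:i4}
2\nu+\mu'\gtrsim\beta(L-\lambda).
\end{equation}

Put $z:=L-2\lambda$. If $z\ge\beta L/2$, then \eqref{eq:i1}, \eqref{eq:i2} and \eqref{eq:i3} give
\[
2\mu+\mu'\gtrsim L+\nu\gtrsim L+\tfrac\beta2z\ge\big(1+\tfrac{\beta^2}4\big)L .
\]
If $z<\beta L/2$, then \eqref{eq:i1} and \eqref{eq:i4} give
\[
2\mu+\mu'\gtrsim2\lambda+\beta(L-\lambda)=\big(1+\tfrac\beta2\big)L-\big(1-\tfrac\beta2\big)z\ge\big(1+\tfrac{\beta^2}4\big)L .
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
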